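# ANNIHILATING–BRANCHING PARTICLE SYSTEMS CAN FOLLOW ANY DIFFERENTIAL EQUATION

Claude

*Autonomous unpublished manuscript*

Particles of several types perform reflected random walks in a domain in $\mathbb R^d$, $d\ge2$. Unlike particles annihilate when they meet, and branching restores the number of each type. Burdzy and Quastel proved that for two types in equal numbers the scaling limit is a normalized heat flow, which relaxes to an eigenfunction. Simulations have suggested that the general system also relaxes to a stationary partition. We show that theirs is the only case in which relaxation holds in every domain. With three or more types in any proportions, or two types in any unequal proportions, the system can follow an arbitrary finite-dimensional flow in a trapping region. For a suitable analytic domain it does so to any prescribed accuracy, for a time exponential in the number of particles. In particular, it can sustain macroscopic oscillations and reproduce chaotic flows.

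**1. Introduction.** Particle systems in which each death is repaired by a birth were proposed in [1] as a way to represent eigenfunctions of the Laplacian. We study the version described by Burdzy and Quastel [2]. Particles of $m$ types walk on a fine lattice in a bounded domain and reflect at its boundary. When particles of different types meet, both die, and a randomly chosen particle of each of the two types splits. The types separate and divide the domain into territories. The basic question is what happens to these territories in the long run.

The answer is known for two types in equal numbers. By [2], the difference of the two densities converges to a solution of the heat equation, normalized in $L^1$. The territories therefore settle on the positive and negative sets of a Neumann eigenfunction. The proof rests on a linear identity that fails for more types or unequal numbers, and [2] leaves those cases open.

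The available evidence points to relaxation in general. Simulations in boxes, with several birth rules, end in stationary partitions [1, 7]. Cybulski, Babin and Hołyst [7] proposed that the evolution minimizes a Rényi entropy production. Analysts have studied a segregated heat flow which preserves the $L^2$ norm of each component instead of its mass [3]. That flow is a gradient flow for the optimal partition problem (see [17]), and it does approach stationary states [20]. Hydrodynamic limits are known for related annihilating systems [4, 11], but we know of no published theorem on the long-time behavior in the cases left open in [2].

The purpose of this article is to show that relaxation fails in every one of those cases, and that no other description can replace it in all domains. Fix the dimension, the number of types and their proportions, excluding only two types in equal numbers. Take any ordinary differential equation, in any number of variables, with a trapping region. We construct a domain and macroscopic observables of the first type which follow that equation for a time $e^{cN}$, where $N$ is the order of the number of particles. Only the domain and the initial state are adapted to the equation. Thus two populations in the plane whose sizes differ by one percent can imitate the Lorenz system, while two equal populations can only solve the heat equation.

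The result has limits. Our domains consist of rooms joined by narrow passages, and we prove nothing about boxes or other convex domains. We also do not identify the invariant measure at fixed $N$, which may become relevant only after still longer times.

The method has two parts. The first is a law of large numbers for the populations of the rooms. It holds for any number of types and uses no information on invariant measures or free boundaries. One ingredient, the comparison with free walks in Step 2, is adapted from Step 3 of [2]. The passage from rooms to graphs is classical in spectral theory [5, 12]. The second part designs the graph. Conservation of the number of particles provides a single feedback signal. Chains of rooms delay this signal and turn it into several oscillators, in the manner of Goodwin [9]. Small rooms that keep changing hands then act as rectifiers and control the amplitudes of the oscillators.

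Theorems realizing arbitrary dynamics go back to Smale [19] for competing species. For parabolic equations they are due to Fiedler and Poláčik [8], who used a nonlocal term, and to Poláčik [18]. In those works the nonlinearity is chosen to suit the target. Here the interaction is fixed.

**2. Preliminaries.** We collect here our assumptions on the motion of one particle, a lemma on domains and two elementary approximation lemmas.

Let $D\subset\mathbb R^d$ be a bounded domain with analytic boundary. Let $X$ be reflected Brownian motion in $\overline D$ with generator $\Delta$. A single particle performs a continuous time nearest-neighbor walk, with generator $\Delta_\varepsilon$, on a set $D_\varepsilon\subset\varepsilon\mathbb Z^d\cap D$. We use only the following properties.

(W1) For each compact subset of $D$ and small $\varepsilon$, all its lattice sites belong to $D_\varepsilon$, and from them the walk jumps to each neighbor at rate $\varepsilon^{-2}$.

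(W2) If $x_\varepsilon\to x\in\overline D$, the walk started at $x_\varepsilon$ converges weakly to $X$ started at $x$.

After a constant change of time, the walk of [2] has these properties; see Lemma 2.1 there.

A *reversible network* is a finite connected simple planar graph with vertex set $\mathcal V$, volumes $V_v>0$ and conductances $c_{uv}=c_{vu}$. The conductances are positive on edges and zero otherwise. We call the vertices *rooms*. The generator $G$ of the network has entries $G_{uv}=c_{uv}/V_u$ for $u\ne v$, and its rows sum to zero. A matrix is *admissible* if it is a limit of such generators on a fixed set $\mathcal V$.

LEMMA 2.1. *Given a reversible network and $d\ge 2$, there are disjoint open balls $U_v\subset\mathbb R^d$ and, for small $h>0$, bounded analytic domains $D^h\supset\bigcup_vU_v$ with the following properties. Let $B_v$ be the closed ball concentric with $U_v$ of half its radius. Let $\tau$ be the hitting time of $\bigcup_vB_v$ by $X$, and put $\pi_v(x)=P_x(X_\tau\in B_v)$. Then*

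$$\sup_h\sup_xE_x\tau<\infty. \tag{2.1}$$

*Moreover, there are finite linear combinations $\phi_v$ of Neumann eigenfunctions of $D^h$ such that, as $h\to0$,*

$$\|\phi_v-\pi_v\|_\infty+\Big\|h^{-1}\Delta\phi_v-\sum_u\pi_uG_{uv}\Big\|_\infty\to0. \tag{2.2}$$

The functions $\pi_v$ are continuous and nonnegative, their sum is 1, and $\pi_v=1$ on $B_v$.

PROOF. By Fáry's theorem, the graph can be drawn in a plane of $\mathbb R^d$ with straight edges that do not cross. Center at each vertex $x_v$ a ball $U_v$ of volume $\alpha V_v$. Take $\alpha$ so small that the radii are much smaller than all distances between vertices, and between vertices and nonincident edges. Let $\ell_{uv}$ be the length of the edge $uv$ outside the balls. Join the two balls by a round tube along the edge, with cross section of measure $h\alpha c_{uv}\ell_{uv}$. The tubes have radii of order $w=h^{1/(d-1)}$.

Round off each rim at scale $w$, with curvature $O(1/w)$, by letting the normal turn monotonically from that of the ball to that of the tube. The outward normal then has positive scalar product with $x-x_v$ on the boundary of the room $v$ and of the adjoining halves of its tubes. Finally, make the boundary analytic by an outward perturbation. If this is small enough in $C^2$, it affects none of the estimates below.

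Divide each tube by the perpendicular bisector of its edge. Put $\psi(x)=-|x-x_v|^{-d}$ on the room $v$ and its half tubes. Outside $\bigcup B_v$, this function is bounded, has positive outward normal derivative and satisfies $\Delta\psi\le-c$, uniformly in $h$. Near the bisectors it is the minimum of two such functions. So $\psi(X_{t\wedge\tau})+c(t\wedge\tau)$ is a supermartingale, and (2.1) follows.

For $a\in\mathbb R^{\mathcal V}$ put $|a|^2=\sum V_va_v^2$ and $\mathcal Q(a)=\sum_{\text{edges}}c_{uv}(a_u-a_v)^2$. The operator associated with these forms is $-G$. Take the function equal to $a_v$ within distance $O(w)$ of $U_v$ and linear along the rest of the tubes. Its squared $L^2$ norm is $\alpha|a|^2(1+o(1))$ and its Dirichlet integral is $h\alpha\mathcal Q(a)(1+o(1))$. By the min–max principle, the first $|\mathcal V|$ eigenvalues of $-h^{-1}\Delta$ are asymptotically at most those of $-G$. Let $\mathcal E$ be the span of the corresponding eigenfunctions.

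Let $f\in\mathcal E$ have $\|f\|_2=1$, so that $\|\nabla f\|_2^2=O(h)$. Let $a_v$ be its mean on $U_v$. By the Poincaré inequality, $f-a_v\to0$ in $L^2(U_v)$. Now apply that inequality on neighborhoods of the mouth of a tube, at dyadic scales from $w$ to 1, staying in the room at all but the smallest scale. It shows that the mean of $f$ on a cross section at distance $O(w)$ from the mouth differs from $a_v$ by

$$O\big(w^{1-d/2}\log(1/w)\|\nabla f\|_2\big)=O\big(w^{1/2}\log(1/w)\big).$$

By Cauchy–Schwarz along the tubes, all cross-sectional means are bounded. The Poincaré inequality at scale $w$ then shows that the tubes and rims contribute $o(1)$ to $\|f\|_2^2$. Consequently

$$\alpha|a|^2=1+o(1),\qquad h^{-1}\|\nabla f\|_2^2\ge\alpha\mathcal Q(a)-o(1),$$

where the second relation is again Cauchy–Schwarz along the tubes.

Thus $f\mapsto a$ is an isomorphism from $\mathcal E$ onto $\mathbb R^{\mathcal V}$. In these coordinates, any limit of the forms $(h\alpha)^{-1}\|\nabla f\|_2^2$ dominates $\mathcal Q$ and has eigenvalues no larger than those of $\mathcal Q$. So it equals $\mathcal Q$. If $\phi_v\in\mathcal E$ corresponds to the $v$th coordinate vector, we obtain

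$$\Delta\phi_v=h\sum_u\phi_u\,(G_{uv}+o(1)).$$

Interior elliptic estimates give $\phi_v\to\mathbf 1_{\{u=v\}}$ uniformly on $B_u$. Dynkin's formula and (2.1) now yield $\|\phi_v-\pi_v\|_\infty\le o(1)+Ch\max_u\|\phi_u\|_\infty$. Hence the $\phi_u$ are uniformly bounded, and (2.2) follows. $\square$

For the rest of the paper, fix rationally independent numbers $\omega_1,\dots,\omega_n>0$ and put $\zeta_k=1/(1+i\omega_k)$. Jump rates are positive, so we will need polynomials with positive coefficients. We use the theorem of Poincaré and Pólya ([10], Theorem 56): if a real polynomial $P$ is positive on $[0,\infty)$, then all coefficients of $(1+\zeta)^lP(\zeta)$ are positive for all large $l$.

LEMMA 2.2. *Let $e\in\{0,1\}$ and $E(s)=(s-1)^{1+e}s^{-e}$. There are $L>2n$, $\Theta>0$ and a polynomial $g(\zeta)=1+g_1\zeta+\dots+g_L\zeta^L$, with all $g_l>0$, such that the following hold.*

(i) *The polynomial*

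$$\Pi(s)=s^e(s+1)^L\big[E(s)+\Theta\,g(1/(s+1))\big]$$

*has simple zeros at $\pm i\omega_k$, and all its other zeros have negative real part.*

(ii) *Every vector in $\mathbb C^n$ has the form $(p(\zeta_k))_k$, where $p(\zeta)=p_1\zeta+\dots+p_L\zeta^L$ and all $p_l>0$.*

PROOF. Let $P(\zeta)=\prod_k(1-\zeta/\zeta_k)(1-\zeta/\bar\zeta_k)$. Choose $L$ so that $(1+\zeta)^{L-2n-1}P(\zeta)$ has positive coefficients. Any values at the $\zeta_k$ can be interpolated by a real polynomial of degree at most $2n$ without constant term. Adding a large multiple of $\zeta(1+\zeta)^{L-2n-1}P(\zeta)$ proves (ii).

Let $P_1$ be such an interpolant with $P_1(\zeta_k)=-E(i\omega_k)$, and put $g=(1+\zeta)^{L-2n}P+P_1/\Theta$. Its coefficients are positive for large $\Theta$, and $\Pi(\pm i\omega_k)=0$. As $\Theta\to\infty$,

$$\Pi(s)/\Theta\to s^e(s+2)^{L-2n}\prod_k(s^2+\omega_k^2).$$

The polynomial $\Pi$ is monic of degree $L+e+1$, so all but one of its zeros converge to those of the limit. The last one tends to $-\infty$, because the sum of the zeros is $-\Theta+O(1)$. If $e=1$, the zero near 0 is real. It is negative because $\Pi(0)=1$ and $\Pi'>0$ near 0. $\square$

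Let $\Omega^+\subset(0,\infty)^n$ be compact and let $\gamma_1,\dots,\gamma_n$ be nonzero complex numbers. For a continuous real function $\Psi$ of $a\in\mathbb C^n$, define a vector field $[\Psi]$ on $\Omega^+$ by

$$[\Psi]_k(r)=\frac1{(2\pi)^n}\int_{[0,2\pi]^n}\operatorname{Re}(\gamma_ke^{-i\vartheta_k})\,\Psi(r_1e^{i\vartheta_1},\dots,r_ne^{i\vartheta_n})\,d\vartheta .$$

We write $\xi\cdot a=\sum_k\xi_ka_k$.

LEMMA 2.3. *Every continuous $F:\Omega^+\to\mathbb R^n$ is a uniform limit of fields $[\Psi]$ with*

$$\Psi(a)=\sum_{j=1}^{j_0}\big(\operatorname{Re}(\xi_j\cdot a)-t_j\big)^+,\qquad \xi_j\in\mathbb C^n,\ t_j\in\mathbb R. \tag{2.3}$$

PROOF. The function $\Psi^*=\sum_k2|\gamma_k|^{-2}F_k(r)\operatorname{Re}(\gamma_ke^{-i\vartheta_k})$ is continuous on a compact subset of $\mathbb C^n$, and $[\Psi^*]=F$. It is a uniform limit of sums like (2.3) with arbitrary signs. This is the familiar approximation property of neural networks [15]. Indeed, exponentials of real linear forms span a dense set by the Stone–Weierstrass theorem, and each is a limit of piecewise linear functions of the same form.

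Shifting every $\vartheta_k$ by $\pi$ shows that $a\mapsto-\Psi(a)$ and $a\mapsto\Psi(-a)$ give the same field. So each term with a minus sign can be replaced by one with a plus sign. $\square$

**3. Main results.** Fix $d\ge2$, $m\ge2$, proportions $M_1,\dots,M_m>0$ and constants $0<c_1<c_2$. As in [2], we assume

$$c_1\varepsilon^{-d}\le N\le c_2\varepsilon^{-d}.$$

There are $N_i=\lfloor M_iN\rfloor$ particles of type $i$ on $D_\varepsilon$, and no site holds two types. The particles walk independently until one of type $i$ jumps to a site held by a type $j\ne i$. It is then removed, together with one particle at that site. At the same moment, one particle of each of the types $i$ and $j$ is chosen, uniformly and independently, from the configuration just before the jump. A new particle of the same type appears at each of the two chosen positions. For $m=2$ and $M_1=M_2$ this is the process of [2].

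Let $\mu^i_t$ be the measure giving mass $1/N$ to each particle of type $i$ at time $t$, and let $\mu_t=(\mu^1_t,\dots,\mu^m_t)$. Measures carry the weak topology. Up to relabeling, the cases not treated in [2] are

$$\text{(I)}\quad m\ge3;\qquad\qquad\text{(II)}\quad m=2\ \text{ and }\ M_1<M_2. \tag{3.1}$$

THEOREM 3.1. *Assume (3.1). There are a bounded analytic domain $D\subset\mathbb R^d$, a continuous $f:\overline D\to\mathbb C$, constants $T_0,c>0$ and, for all large $N$, initial configurations with the following property. With probability at least $1-e^{-cN}$, the function $t\mapsto|\int f\,d\mu^1_t|$ varies by at least 1 in every interval of length $T_0$ contained in $[0,e^{cN}]$.*

The contrast with two equal populations is complete. In that case, if the initial difference $\mu_0^1-\mu_0^2$ has a nonzero limit, Theorem 3.1 of [2] shows that $\mu^1_t$ converges to the positive part of a normalized heat flow. That flow has a limit as $t\to\infty$, whatever the domain.

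Our Theorem 3.1 is a special case of the next result. Let $F$ be a Lipschitz vector field on $\mathbb R^n$ with flow $\Phi_t$. A nonempty compact set $\Omega$ is a *trapping region* if $\Phi_t(\Omega)\subset\operatorname{int}\Omega$ for all $t>0$. After a translation we may assume that $\Omega\subset(0,\infty)^n$.

THEOREM 3.2. *Assume (3.1). Let $n\ge1$, let $F$ and $\Omega$ be as above and let $T,\delta>0$. There are a bounded analytic domain $D\subset\mathbb R^d$, continuous functions $f_1,\dots,f_n:\overline D\to\mathbb C$, constants $\kappa,c>0$ and an open set $\mathcal U$ of $m$-tuples of measures such that the process*

$$R(t)=\Big(\Big|\int f_1\,d\mu^1_{\kappa t}\Big|,\dots,\Big|\int f_n\,d\mu^1_{\kappa t}\Big|\Big)$$

*has the following properties for all large $N$.*

(i) *For every initial configuration with $\mu_0\in\mathcal U$, with probability at least $1-e^{-cN}$,*

$$\operatorname{dist}(R(s),\Omega)\le\delta\quad\text{and}\quad|R(s+t)-\Phi_t(R(s))|\le\delta$$

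*for all $0\le s\le e^{cN}$ and $0\le t\le T$.*

(ii) *For every $r\in\Omega$ there is an initial configuration with $\mu_0\in\mathcal U$ and $|R(0)-r|\le\delta$.*

The number of types does not depend on $n$ or $F$.

To obtain Theorem 3.1, take $n=2$ and use polar coordinates $(\varrho,\varphi)$ about $(5,5)$. Let $F$ be given by $\dot\varrho=2-\varrho$, $\dot\varphi=1$ on $\{1/2\le\varrho\le4\}$. Take $\Omega=\{1\le\varrho\le3\}$, $T=2\pi$ and $\delta=1/4$. During one turn the first coordinate of $\Phi_t(R(s))$ varies by at least $3/2$, so that of $R$ varies by at least 1.

The rest of the paper proves Theorem 3.2. Here is an outline. Steps 1–3 show that, when the tubes are thin, each room is held by one type and the populations of the rooms obey an ordinary differential system. Rooms of very different sizes make the tubes effectively one-way. In Step 4 we build a network from such tubes. In Step 5 we show that near a certain state its equations are linear, apart from a small contribution of the rooms that change hands. The linear part has $n$ undamped oscillations and is otherwise stable. Assumption (3.1) enters through the strength $\theta$ of the feedback, which would vanish for two equal populations. In Step 6 we average over the oscillations and find that their amplitudes follow $F$.

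PROOF OF THEOREM 3.2. In Steps 1 and 2 we fix a reversible network and let $D=D^h$. We measure time in units of $1/h$ and put

$$Y^i_v(t)=\int\pi_v\,d\mu^i_{t/h}.$$

Let $NA(t)$ be the number of annihilations up to time $t$. Let $NA^{ij}_v(t)$ be the sum of $\pi_v(x)$ over the sites $x$ of the annihilations between types $i$ and $j$ up to time $t$. Then $A^{ij}_v=A^{ji}_v$ is nondecreasing and $A=\sum_v\sum_{i<j}A_v^{ij}$. Put $A^i=\sum_v\sum_{j\ne i}A^{ij}_v$.

Fix $T_1,\bar A,\eta>0$, and let $\bar t=T_1\wedge\inf\{t:A(t)\ge\bar A\}$. An event is *overwhelming* if, for some $c>0$ and all large $N$, its probability is at least $1-e^{-cN}$ for every initial configuration.

*Step* 1. We show that, for each sufficiently small $h$, the following event is overwhelming. For all $i$, $v$ and $t\le\bar t$,

$$\Big|Y^i_v(t)-Y^i_v(0)-\int_0^t\sum_uY^i_uG_{uv}\,ds-\frac1{M_i}\int_0^tY^i_v(s-)\,dA^i+\sum_{j\ne i}A^{ij}_v(t)\Big|\le\eta. \tag{3.2}$$

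Let $\phi=(1-\Delta_\varepsilon)^{-1}(\phi_v-\Delta\phi_v)$ on $D_\varepsilon$. By (W2) and compactness of $\overline D$, we have $\phi-\phi_v\to0$ uniformly as $\varepsilon\to0$. Hence $\Delta_\varepsilon\phi-\Delta\phi_v\to0$ uniformly as well.

Let $X_k$ be the positions of the particles of type $i$, and let $\bar\phi$ be the mean of $\phi$ over them. For small real $\vartheta$ put

$$\mathcal M_t=\prod_k\big(1+\vartheta\phi(X_k(t))\big)\,\exp\Big(-\int_0^t\sum_k\frac{\vartheta h^{-1}\Delta_\varepsilon\phi}{1+\vartheta\phi}(X_k)\,ds\Big)\prod_{(s,x)}\frac{1+\vartheta\phi(x)}{1+\vartheta\bar\phi(s-)}.$$

The last product is over the times $s\le t$ and sites $x$ of annihilations involving type $i$. Its numerator restores the factor of the dead particle. Its denominator is the conditional mean of the factor of the newborn one. So, in conditional mean, the two products change as they would for independent walks, and $\mathcal M$ is a positive local martingale.

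Let $\mathrm{err}(t)$ be the expression inside the absolute value in (3.2). Expand the logarithms and use (2.2). For small $h$, large $N$ and $t\le\bar t$,

$$\big|\log(\mathcal M_t/\mathcal M_0)-\vartheta N\,\mathrm{err}(t)\big|\le|\vartheta|N\eta/2+C\vartheta^2N.$$

The maximal inequality, used with both signs of $\vartheta$, bounds the probability that (3.2) fails for this $i$ and $v$ by $2\exp(-N(|\vartheta|\eta/2-C\vartheta^2))$. It remains to take $|\vartheta|$ small.

*Step* 2. The *mixed mass* of an array $y=(y^i_v)$ is

$$\Xi(y)=\sum_v\Big(\sum_iy^i_v-\max_iy^i_v\Big).$$

We show that, for each sufficiently small $h$, it is overwhelming that

$$\operatorname{Leb}\{t\le\bar t:\Xi(Y(t))\ge\eta\}\le\eta. \tag{3.3}$$

Consider a configuration with $\Xi\ge\eta$. For some $v$ and $i\ne j$, both $Y^i_v$ and $Y^j_v$ are at least $\eta_1=\eta/(m|\mathcal V|)$. Attach to each particle of these two types an independent free walk, which it follows until it is annihilated. For the moment we use the original time scale.

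Let $B_v'$ be the open ball concentric with $U_v$ of three quarters its radius. By (2.1) and (W2), there is an $S$, independent of $h$, with the following property for small $\varepsilon$. From any $x$, the walk enters $B'_v$ before time $S-1$ with probability at least $\pi_v(x)-\eta_1/(2\max_lM_l)$.

Next we use the standard lower bound for simple random walk killed on leaving a ball slightly smaller than $U_v$ (a consequence of the local limit theorem and Gaussian upper bounds; see [14]). From any site of $B'_v$, and at any time in $[1,S]$, the walk is at a given site of $B_v$ with probability at least $c\varepsilon^d$. This constant does not depend on $h$.

Thus the expected number of free walks of type $i$ at a given site of $B_v$ at time $S$ is at least $cc_1\eta_1/2$. By independence, the site is occupied by one of them with probability at least $1-e^{-cc_1\eta_1/2}$. The same holds, independently, for type $j$. So the number of sites occupied by free walks of both types has mean at least $4c_3N$, where $c_3>0$ does not depend on $h$. Changing one walk changes this number by at most 1. By the bounded differences inequality [16], it is at least $2c_3N$ outside an event of exponentially small probability.

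At each such site choose one walk of each type. At least one of the two corresponding particles has been annihilated, since no site holds two types. An annihilation removes two particles, so at least $c_3N$ annihilations have occurred by time $S$.

Return to the slow time scale. Let $\sigma_1$ be the first time when $\Xi\ge\eta$, and let $\sigma_{k+1}$ be the first such time at or after $\sigma_k+Sh$. Let $k_0=\lceil\bar A/c_3\rceil+1$. By the strong Markov property, it is overwhelming that $A$ grows by $c_3$ on $[\sigma_k,\sigma_k+Sh]$ for each $k\le k_0$ with $\sigma_k\le\bar t$. On this event the set in (3.3) is covered by $k_0$ intervals of length $Sh$. This proves (3.3) for small $h$.

*Step* 3. We now identify the equations for the rooms. Let $\mathcal X$ be the compact set of *segregated states*: arrays $y^i_v\ge0$ with $\sum_vy^i_v=M_i$ and $y^i_vy^j_v=0$ for $i\ne j$. Let $G$ be admissible. A *solution* is a Lipschitz path in $\mathcal X$ which satisfies, almost everywhere,

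$$\dot y^i_v=\sum_uy^i_uG_{uv}+\lambda_iy^i_v-\sum_{j\ne i}\alpha^{ij}_v,\qquad\lambda_i=\frac1{M_i}\sum_v\sum_{j\ne i}\alpha^{ij}_v, \tag{3.4}$$

for some bounded measurable $\alpha_v^{ij}=\alpha_v^{ji}\ge0$. We will not need uniqueness.

Almost everywhere on the set of times where $y^j_v=0$, its derivative vanishes. There the rate of annihilation of type $j$ in $v$ equals its inflow:

$$\sum_{k\ne j}\alpha^{jk}_v=\sum_{u\ne v}y^j_uG_{uv}. \tag{3.5}$$

Of any two types, at least one is absent from $v$. Therefore

$$\sum_v\sum_{i<j}\alpha^{ij}_v\le\sum_j\sum_{u\ne v}y^j_uG_{uv}, \tag{3.6}$$

where the last sum is over ordered pairs of rooms. So solutions are uniformly Lipschitz. Taking weak limits of the $\alpha^{ij}_v$ shows that the solutions on a bounded interval form a compact set in the uniform norm.

CLAIM. *Let $K\subset\mathcal X$ be compact and let $T_*>0$. Suppose that every solution starting in $K$ lies, at time $T_*$, in the interior of $K$ relative to $\mathcal X$. For every $\delta_*>0$ there are a domain $D^h$, built from a reversible approximation of $G$, and $\delta',c>0$ with the following property. If $N$ is large and $\operatorname{dist}(Y(0),K)<\delta'$, then with probability at least $1-e^{-cN}$, for every integer $0\le k\le e^{cN}$, the path $Y(kT_*+\cdot)$ is within $\delta_*$, on $[0,2T_*]$, of a solution starting in $K$.*

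Put $T_1=2T_*$. Given $\bar A$ and $\eta$, first choose a reversible generator very close to $G$, and then a small $h$. By Steps 1 and 2, it is overwhelming that (3.2), written with $G$ itself, and (3.3) both hold. We work on this event. The constants in the next two paragraphs depend only on $G$, $T_1$ and the $M_i$.

Fix $s\le\bar t$ and let $i(v)$ be a type of largest mass in the room $v$ at time $s$. Put $\Xi_s(t)=\sum_v\sum_{j\ne i(v)}Y^j_v(t)$. Then $\Xi_s(t)\ge\Xi(Y(t))$, with equality at $t=s$. For each $v$, every annihilation involves a type other than $i(v)$. Since $\sum_v\pi_v=1$, summing (3.2) gives

$$\Xi_s(t)\le\Xi(Y(s))+C(t-s)+C\eta-\int_s^t\big(1-C\,\Xi_s(r-)\big)\,dA(r).$$

Consider the first time when $C\Xi_s$ exceeds $1/2$. The displayed inequality shows that there is an $\eta_0>0$ such that this time is not reached while $\Xi(Y(s))$, $t-s$ and $\eta$ are at most $\eta_0$. Under these conditions, for $s\le t\le\bar t$,

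$$\Xi(Y(t))+\tfrac12\big(A(t)-A(s)\big)\le\Xi(Y(s))+C(t-s)+C\eta. \tag{3.7}$$

Suppose that $\eta$ and $\Xi(Y(0))$ are small. By (3.3), every interval of length $2\eta$ in $[0,\bar t]$ contains a time with $\Xi<\eta$. Hence (3.7) gives

$$\Xi(Y(t))\le C\eta\qquad\text{for }2\eta\le t\le\bar t, \tag{3.8}$$

and $\Xi(Y(t))\le\Xi(Y(0))+C\eta$ for earlier $t$. Applying (3.7) on consecutive intervals,

$$A(t)-A(s)\le C(t-s)+C\big(\eta+\Xi(Y(0))\big),\qquad s\le t\le\bar t. \tag{3.9}$$

We fix $\bar A>C(T_1+2)$, so that $\bar t=T_1$.

Take any sequence of such paths along which $\eta$, $1/N$ and $\operatorname{dist}(Y(0),K)$ tend to zero. By (3.2) and (3.9), a subsequence of $(Y,A_v^{ij})$ converges uniformly to a Lipschitz limit. The Stieltjes integrals in (3.2) converge, and the limit has $\Xi=0$. So it is a solution starting in $K$. Consequently there is a $\delta'\in(0,\delta_*)$ such that, for all small $\eta$ and large $N$, each of our paths with $\operatorname{dist}(Y(0),K)<\delta'$ is within $\delta_*$ of such a solution.

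The values at time $T_*$ of the solutions from $K$ form a compact subset of the interior of $K$. Decreasing $\delta_*$ at the outset, we may assume that $K$ contains all segregated states within $2\delta_*$ of this subset. By (3.8) we can choose $\eta$ so small that $Y(T_*)$ is at distance less than $\delta'$ from some segregated state. That state lies in $K$, so $\operatorname{dist}(Y(T_*),K)<\delta'$. The Markov property and a union bound prove the Claim.

*Step* 4. We construct the network. In the two cases of (3.1) define the following quantities, where $\beta=M_1/M_2$.

| Case | $e$ | $\theta$ | $o$ | $M_*$ |
|---|---|---|---|---|
| (I) | $0$ | $1$ | $3$ | $M_3$ |
| (II) | $1$ | $1-\beta$ | $2$ | $M_2-M_1$ |

In both cases $\theta>0$ and $M_*>0$. Take $L$, $\Theta$ and $g$ from Lemma 2.2, and put $H=\Theta/\theta$. Let $\gamma_k$ be twice the residue at $i\omega_k$ of

$$s\mapsto\frac{-\Theta}{E(s)+\Theta\,g(1/(s+1))}. \tag{3.10}$$

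These poles are simple, so $\gamma_k\ne0$.

Let $\Lambda$ be the Lipschitz constant of $F$. Choose $\delta_0>0$ with $3\delta_0(1+\exp(\Lambda T))\le\delta$. We also require that the closed $\delta_0$-neighborhood $\Omega^+$ of $\Omega$ lie in $(0,\infty)^n$, and that the closed $\delta_0$-neighborhood of $\Phi_T(\Omega)$ lie in $\operatorname{int}\Omega$. By Lemma 2.3 there is a $\Psi$ of the form (2.3) with

$$2T\exp(2\Lambda T)\sup_{\Omega^+}\big|[\Psi]-F\big|\le\delta_0/4. \tag{3.11}$$

By Lemma 2.2(ii), write $\xi_j=(p_j(\zeta_k))_k$, where $p_j(\zeta)=\sum_{l=1}^Lp_{jl}\zeta^l$ and $p_{jl}>0$.

Choose $Q>H+g_1+1$, with $\beta Q>H+1$, so large that the numbers

$$w_l=g_l(Q+1)^{1-l}-g_{l+1}(Q+1)^{-l},\qquad1\le l\le L,$$

are positive. Here $g_{L+1}=0$. Then choose $\varsigma>0$ so small that

$$w_{jl}=\varsigma p_{jl}(Q+1)^{-l}\quad(1\le j\le j_0),\qquad w_{0l}=w_l-\sum_{j\ge1}w_{jl}$$

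are all positive. Two large parameters remain, $\Gamma$ and then $q$. Put

$$\rho=q^{-2},\qquad\Sigma_*=1+\rho\Gamma g(1),\qquad z_*=\begin{cases}M_2\Sigma_*/M_1&\text{in case (I)},\\1&\text{in case (II)}.\end{cases}$$

The network has four main rooms $\mathsf P,\mathsf Z,\mathsf J,\mathsf O$ and *switches* $\mathsf S_1,\dots,\mathsf S_{j_0}$. Write $\mathsf S_0=\mathsf O$. For $0\le j\le j_0$ and $1\le l\le L$ there is a *chain* $(j,l)$ of $l$ rooms. The rate from $\mathsf J$ to its first room is $w_{jl}$. Each of its rooms has rate $Q+1$ to the next, and the last has rate $Q+1$ to $\mathsf S_j$. The other rates are

$$\begin{gathered}
G_{\mathsf{PZ}}=e,\qquad G_{\mathsf{PJ}}=H-\rho\Gamma,\qquad G_{\mathsf{PO}}=Q-e-G_{\mathsf{PJ}},\\
G_{\mathsf{ZJ}}=H/z_*,\qquad G_{\mathsf{ZO}}=e(\beta Q-1-H),\qquad G_{\mathsf{JO}}=Q-1-g_1,\\
G_{\mathsf S_j\mathsf O}=q,\qquad G_{\mathsf O\mathsf S_j}=\rho\varsigma\big(t_j+\Gamma p_j(1)\big)M_1/M_*\qquad(j\ge1).
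\end{gathered}$$

They are nonnegative, and the last two are positive, once $\Gamma$ and then $q$ are large. Each type $i\ge4$ gets one further room, with no rates in or out. All unlisted rates are zero. Since $\sum_lw_l=g_1$, the total rate out of $\mathsf J$ is $Q-1$. The total rate out of $\mathsf P$ is $Q$, and in case (II) that out of $\mathsf Z$ is $\beta Q-1$.

We check that $G$ is admissible. The underlying graph is a subgraph of the complete graph on the four main rooms, with some pieces added in parallel to the edge $\mathsf{JO}$. Each piece is either a path, or a bundle of parallel paths followed by an edge. Attach the further rooms to $\mathsf O$ as leaves. The result is connected and planar.

Order the rooms in levels: $\mathsf P$, then $\mathsf Z$, then $\mathsf J$, then the first rooms of the chains, their second rooms, and so on. The last level consists of all remaining rooms. Let the ratio of volumes of successive levels tend to infinity, keeping $V_{\mathsf S_j}=V_{\mathsf O}G_{\mathsf O\mathsf S_j}/q$. For each positive rate put $c_{uv}=V_uG_{uv}$, which is consistent on the edges $\mathsf S_j\mathsf O$. Let the rates on the leaves' edges tend to zero in both directions. All unwanted reverse rates then tend to zero, and the generators converge to $G$.

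*Step* 5. We derive the equations near a reference state. Call a segregated state *regular* if the following rooms hold positive mass of the stated type:

- type 1 in $\mathsf P$, in $\mathsf J$ and in all chain rooms;
- type 2 in $\mathsf Z$;
- type $o$ in $\mathsf O$;
- each type $i\ge4$ in its own room.

Regular states form a relatively open subset of $\mathcal X$. Mass in the switches of types other than 1 and $o$ will be called *stray*. While a solution is regular, stray types have no inflow to the switches, so their mass remains zero if it is zero initially.

Put $\Sigma=M_1/y^1_{\mathsf P}$ and $z=y^2_{\mathsf Z}/y^1_{\mathsf P}$. Let $\varpi_{\mathsf J}=1$, and let $\varpi_v=w_{jl}(Q+1)^{k-1}$ if $v$ is the $k$th room of the chain $(j,l)$. The sum of $\varpi_v$ over all $k$th rooms is $g_k$. Define coordinates $x_v$, for $\mathsf J$ and the chain rooms, and $u_j$, for the switches, by

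$$\frac{y^1_v}{y^1_{\mathsf P}}=\rho(\Gamma\varpi_v+x_v),\qquad\frac{y^1_{\mathsf S_j}-y^o_{\mathsf S_j}}{y^1_{\mathsf P}}=\frac\rho q\,u_j.$$

Then

$$\Sigma=\Sigma_*+\rho\sigma,\qquad\sigma=x_{\mathsf J}+\sum_{\text{chain rooms}}x_v+\psi,\qquad\psi=\frac1q\sum_ju_j^+.$$

In case (II) define one more coordinate $\chi$ by $z=\exp(\rho\chi)(\Sigma/\Sigma_*)^\theta$. In case (I) put $\chi=0$. Let $x$ be the vector of all the $x_v$, together with $\chi$ in case (II).

Consider a regular solution without stray mass, with $(x,u)$ in a fixed bounded set. The constants below are independent of $q$. The flux out of a switch is $O(\rho)$, so (3.6) shows that all $\lambda_i$ are bounded uniformly in $q$. At most two types are present in, or flow into, any room. So by (3.5), in each room other than a switch, the resident type loses mass by annihilation at exactly the rate at which the other type arrives.

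Nothing flows into $\mathsf P$, and hence

$$\lambda_1-Q=\dot y^1_{\mathsf P}/y^1_{\mathsf P}=-\dot\Sigma/\Sigma. \tag{3.12}$$

In case (I) all of type 2 is in $\mathsf Z$, so $z/z_*=\Sigma/\Sigma_*$. In case (II) every annihilation removes one particle of each type, so $\lambda_2=\beta\lambda_1$. Then (3.12) gives

$$\dot z=-1+\big(\beta\lambda_1-(\beta Q-1)-(\lambda_1-Q)\big)z=z-1+\theta z\,\dot\Sigma/\Sigma,$$

that is, $\rho\dot\chi=1-1/z$. In both cases

$$z/z_*=1+\rho(\chi+\theta\sigma)+O(\rho^2).$$

By (3.12), the ratio $y^1_{\mathsf J}/y^1_{\mathsf P}$ has derivative $G_{\mathsf{PJ}}-G_{\mathsf{ZJ}}z+y^1_{\mathsf J}/y^1_{\mathsf P}$. The chain rooms are treated in the same way. Writing $v'$ for the room preceding the chain room $v$, we obtain

$$\begin{aligned}
\dot\chi&=\chi+\theta\sigma+O(\rho)\qquad\text{(case (II) only)},\\
\dot x_{\mathsf J}&=x_{\mathsf J}-H(\chi+\theta\sigma)+O(\rho),\\
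\dot x_v&=G_{v'v}\,x_{v'}-x_v .
\end{aligned}$$

We abbreviate this system as

$$\dot x=\mathcal Lx+\psi\,\mathbf b+O(q^{-2}). \tag{3.13}$$

The matrix $\mathcal L$ and the vector $\mathbf b$ do not depend on $\Gamma$ or $q$.

Annihilation does not change the difference $y^1_{\mathsf S_j}-y^o_{\mathsf S_j}$. Conservation of type $o$ gives $y^o_{\mathsf O}/y^1_{\mathsf P}=M_*/M_1+O(\rho)$. With our choice of $G_{\mathsf O\mathsf S_j}$, the terms containing $\Gamma$ cancel to leading order, and

$$\dot u_j=q\big(I_j(x)-u_j\big)+O(1),\qquad I_j(x)=(Q+1)\sum_{l=1}^Lx_{v(j,l)}-\varsigma t_j, \tag{3.14}$$

where $v(j,l)$ is the last room of the chain $(j,l)$.

Next we find the spectrum of $\mathcal L$. In the linear system $\dot x=\mathcal Lx+\psi\mathbf b$, let all quantities be proportional to $\exp(st)$, and put $\zeta=1/(s+1)$. The $k$th room of a chain has $x_v=\varpi_v\zeta^kx_{\mathsf J}$, so that $\sigma=g(\zeta)x_{\mathsf J}+\psi$. Eliminating $\chi$ gives $E(s)x_{\mathsf J}=-\Theta\sigma$. Thus (3.10) is the transfer function from $\psi$ to $x_{\mathsf J}$. The same elimination shows that the characteristic polynomial of $\mathcal L$ is $\Pi(s)$ times a power of $s+1$.

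By Lemma 2.2(i), the numbers $\pm i\omega_k$ are simple eigenvalues, and the rest of the spectrum lies in the open left half-plane. Normalize the eigenvector $\mathbf e_k$ of $i\omega_k$ to have $x_{\mathsf J}=1$, and write

$$x=\operatorname{Re}\sum_ka_k\mathbf e_k+x^s,\qquad r_k=|a_k|,$$

where $x^s$ lies in the stable subspace. Give that subspace a norm in which $\|\exp(t\mathcal L)\|\le\exp(-ct)$. By the residue formula for a simple eigenvalue and by the choice of the $w_{jl}$,

$$\dot a_k=i\omega_ka_k+\gamma_k\psi+O(q^{-2}),\qquad I_j(x)=\varsigma\big(\operatorname{Re}(\xi_j\cdot a)-t_j\big)+O(|x^s|). \tag{3.15}$$

When $x^s=0$, the first $2n$ coordinates of the chain $(0,L)$ determine $a$. This is because the $2n$ numbers $\zeta_k,\bar\zeta_k$ are distinct and nonzero. So there are complex linear combinations $\ell_k(x)$ of these coordinates with $\ell_k(x)=a_k+O(|x^s|)$. Choose $\delta_1>0$ such that $|\ell(x)-a|\le\delta_0/2$ whenever $|x^s|\le2\delta_1$.

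*Step* 6. We average over the oscillations and conclude. Consider the conditions

$$r\in\Omega,\qquad|x^s|\le\delta_1,\qquad\max_j|u_j-I_j(x)|\le1, \tag{3.16}$$

and the weaker conditions

$$r\in\Omega^+,\qquad|x^s|\le2\delta_1,\qquad\max_j|u_j-I_j(x)|\le2. \tag{3.17}$$

The set (3.17) is compact and does not depend on $\Gamma$ or $q$. Fix $\Gamma$ so large that $\Gamma\varpi_v+x_v\ge1$ on it for all $v$, and that $t_j+\Gamma p_j(1)>0$ for all $j$. For large $q$, each point of (3.17) then corresponds to exactly one regular state without stray mass. Let $K_0$ be the set of such states satisfying (3.16), and put $T_*=qT/\varsigma$.

Take a solution starting in $K_0$. As long as (3.17) holds, (3.13) shows that $\dot x$ is bounded. Then (3.13) and (3.14) give

$$|u_j-I_j(x)|\le\exp(-qt)+C/q,\qquad|x^s|\le\delta_1\exp(-ct)+C/q. \tag{3.18}$$

Substituting in (3.15),

$$\dot a_k=i\omega_ka_k+\frac\varsigma q\gamma_k\Psi(a)+O\big(q^{-1}\exp(-ct)+q^{-2}\big). \tag{3.19}$$

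Write $a_k=r_k\exp(i\vartheta_k)$. The main term of $\dot r_k$ is $(\varsigma/q)\operatorname{Re}(\gamma_k\exp(-i\vartheta_k))\Psi(a)$. On a time interval of fixed length $T'$, the vector $a$ differs by $O(T'/q)$ from a pure rotation with frequencies $\omega_k$. These are rationally independent. So by Weyl's equidistribution theorem, the mean of $\operatorname{Re}(\gamma_k\exp(-i\vartheta_k))\Psi(a)$ along such a rotation tends to $[\Psi]_k(r)$ as $T'\to\infty$, uniformly in the starting point.

Sum over consecutive intervals of length $T'$, and let first $q$ and then $T'$ tend to infinity. The error in (3.19) has integral $O(1/q)$ over $[0,2T_*]$. We obtain

$$r(qt/\varsigma)=r(0)+\int_0^t[\Psi]\big(r(qs/\varsigma)\big)\,ds+o(1)\qquad(q\to\infty),$$

uniformly over solutions and over $t\le2T$, until (3.17) fails. By (3.11) and Gronwall's lemma, for large $q$,

$$\big|r(qt/\varsigma)-\Phi_t(r(0))\big|\le\delta_0/2. \tag{3.20}$$

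By (3.18) and (3.20), the solution stays in the interior of the set (3.17). So these estimates hold on all of $[0,2T_*]$. They also show that at time $T_*$ the solution lies in the interior of the set (3.16). We now fix $q$, taking it also larger than the bound on the $\lambda_i$ from Step 5.

To apply the Claim, we must allow some stray mass. For small $\eta'>0$, let $K$ be the compact set of regular states that satisfy (3.16) and have stray mass at most $\eta'$. As $\eta'\to0$, every limit of solutions from $K$ is a solution from $K_0$. So for small $\eta'$ the solutions from $K$ have the following properties.

- On $[0,2T_*]$ they remain regular, satisfy (3.17) and have stray mass at most $\rho/q$.
- They satisfy (3.20) with $\delta_0$ in place of $\delta_0/2$.
- At time $T_*$ they lie in the interior of the set (3.16).

By the first property and (3.6), we still have $\lambda_i<q$. Stray mass has no inflow and leaves the switches at rate $q$, so it decays exponentially. Hence every solution from $K$ is in the relative interior of $K$ at time $T_*$, and the Claim applies.

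It remains to define the observables. By the definition of $x_v$, the quantity $y^1_{\mathsf P}\ell_k(x)/M_1$ is a linear function of the masses of type 1, say $\sum_vb_{kv}y^1_v$. Put

$$f_k=\sum_vb_{kv}\pi_v,\qquad\kappa=\frac q{\varsigma h},\qquad\mathcal U=\Big\{\mu:\operatorname{dist}\Big(\Big(\int\pi_v\,d\mu^i\Big)_{v,i},K\Big)<\delta'\Big\}.$$

Since $y^1_{\mathsf P}/M_1=1+O(q^{-2})$, we may assume that $q$ was so large that the vector $(|\sum_vb_{kv}y^1_v|)_k$ is within $3\delta_0/4$ of $r$ under (3.17). The coefficients $b_{kv}$ do not depend on $h$. So we can take $\delta_*$ in the Claim so small that changing $y$ by $\delta_*$ changes this vector by at most $\delta_0$.

On the event of the Claim, for every integer $0\le k\le e^{cN}$ there is then an $r^{(k)}\in\Omega$ such that

$$\big|R(kT+t)-\Phi_t(r^{(k)})\big|\le3\delta_0,\qquad0\le t\le2T.$$

Given $s$, choose $k$ with $kT\le s<(k+1)T$. Then $\operatorname{dist}(R(s),\Omega)\le3\delta_0\le\delta$, and for $0\le t\le T$,

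$$|R(s+t)-\Phi_t(R(s))|\le3\delta_0\big(1+\exp(\Lambda T)\big)\le\delta.$$

After decreasing $c$, this is (i).

For (ii), choose $y\in K_0$ with amplitudes $r$. Place $Ny^i_v+O(1)$ particles of type $i$ in $B_v$, for each pair with $y^i_v>0$. Then $Y(0)=y+O(1/N)$, so $\mu_0\in\mathcal U$ and $|R(0)-r|\le\delta$ for large $N$. $\square$
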